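\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{parskip,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sh}{\Sigma_0^{1/2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\argmin}{\mathop{\arg\min}\limits}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\centerline{\Large On the exact prediction error of the Lasso}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} We determine the prediction error of the Lasso for Gaussian design with arbitrary covariance matrix, regression vector and tuning parameter. The norm $\|X(\hat\beta-\beta^0)\|_2$ equals a deterministic quantity up to a remainder of order $\tau_0^2$, where $\tau_0$ is the effective noise level. The only requirement is $\tau_0=o(n^{1/4})$. Neither this range nor the order of the remainder can be improved. As a consequence, van de Geer's expression for the prediction error in terms of the compatibility constant holds under much weaker conditions. The proof rests on an exact formula for the density of the Lasso with respect to the solution of Gordon's auxiliary problem.

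\section{Introduction}\label{intro.section}

Consider the linear model
$$Y=X\beta^0+\epsilon ,$$
where the rows of $X\in\R^{n\times p}$ are i.i.d.\ ${\cal N}(0,\Sigma_0)$ and $\epsilon\sim{\cal N}(0,I_n)$ is independent of $X$. For $\lambda>0$, the Lasso \cite{tibs96} is
$$\hat\beta\in\argmin_{\beta\in\R^p}\Bigl\{\|Y-X\beta\|^2+2\lambda\|\beta\|_1\Bigr\},$$
with $\|\cdot\|$ the Euclidean norm. Our object of study is the square root of its prediction error,
$$\hat R:=\|X(\hat\beta-\beta^0)\| .$$

We start from Theorem 1.1 of van de Geer \cite{vdG}. Normalize the largest entry $\|\Sigma_0\|_\infty$ of $\Sigma_0$ to one and let $\Lambda_{\max}^2$ be its largest eigenvalue. Let $S_0$ be the support of $\beta^0$, $s_0:=|S_0|$, and let $\kappa^2(S)$ be the compatibility constant (see Section \ref{noiseless.section}). The theorem says that under a betamin condition
\begin{equation}\label{vdG.equation}
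\hat R^2=\frac{\lambda^2s_0}{n\kappa^2(S_0)}\,(1+o_\PP(1))+O_\PP(1),
\end{equation}
provided that
\begin{itemize}
\item[(V1)] $\Lambda^2_{\max}=o(\log(2p))$;
\item[(V2)] $|S|\log(2p)/(n\kappa^2(S))\to0$ uniformly over all $S$ with $|S|\le4s_0\Lambda_{\max}^2/\kappa^2(S_0)$;
\item[(V3)] $\lambda$ is of order $\sqrt{n\log(2p)}$ and exceeds a level slightly above $3\sqrt{2n\log(2p)}$.
\end{itemize}
What happens without the betamin condition, or without sparsity, is left open in \cite{vdG}.

We give a formula that needs none of these assumptions. It uses a Lasso with deterministic design $\Sh$. Let $\xi\sim{\cal N}(0,I_p/n)$. For $\tau\ge1$ and $0<\zeta\le1$ put
$$\beta^{\tau,\zeta}\in\argmin_{\beta\in\R^p}\Bigl\{n\zeta\|\Sh(\beta-\beta^0)-\tau\xi\|^2+2\lambda\|\beta\|_1\Bigr\},\qquad h^{\tau,\zeta}:=\Sh(\beta^{\tau,\zeta}-\beta^0),$$
and let $\df(\tau,\zeta):=(n/\tau)\EE\ip{\xi}{h^{\tau,\zeta}}$ be its degrees of freedom. The equations
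\begin{equation}\label{fixed.equation}
\tau^2=1+\EE\|h^{\tau,\zeta}\|^2,\qquad \zeta=1-\df(\tau,\zeta)/n
\end{equation}
have exactly one solution $(\tau_0,\zeta_0)$, see Lemma \ref{fixed.lemma}. We call $\tau_0$ the effective noise level. Define
$$r(\tau,\zeta):=\sqrt{n(1-\zeta)^2+n\zeta^2(\tau^2-1)},\qquad r_0:=r(\tau_0,\zeta_0).$$

\begin{theorem}\label{main.theorem}
There are universal constants $c,C>0$ with the following property. For all $n$, $p$, $\Sigma_0$ (possibly singular), $\beta^0$ and $\lambda>0$, and all $1\le x\le cn/\tau_0^4$, with probability at least $1-e^{-x}$
$$\Bigl|\,\|X(\hat\beta-\beta^0)\|-r_0\Bigr|\le C\tau_0^2\sqrt x .$$
\end{theorem}

For bounded $\tau_0$ this reads $\hat R=r_0+O_\PP(1)$. That case includes the setting of (\ref{vdG.equation}). It also includes every problem with bounded signal-to-noise ratio and $\lambda$ at least of order $\sqrt{n\log(2p)}$.

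Three further results accompany the theorem. Firstly, it is sharp: the factor $\tau_0^2$ is attained, and at $\tau_0\asymp n^{1/4}$ the prediction error need not concentrate at all (Theorem \ref{sharp.theorem}). Secondly, (\ref{vdG.equation}) holds without (V2) and for a much larger range of $\lambda$ (Theorem \ref{noiseless.theorem}). It can fail when $\Lambda^2_{\max}\asymp\log p$, and our formula then supplies the missing term (Lemma \ref{example.lemma}). Thirdly, we obtain the exact finite-sample distribution of $\hat\beta$ (Theorem \ref{exact.theorem}).

The equations (\ref{fixed.equation}) are known. They are due to Bayati and Montanari \cite{BM} for $\Sigma_0=I$. Non-asymptotic results were proved by Miolane and Montanari \cite{MM} and, for correlated design, by Celentano, Montanari and Wei \cite{CMW}, which is the work closest to ours. There, the eigenvalues of $\Sigma_0$ stay away from zero and infinity, $p\asymp n$, $\lambda\asymp\sqrt n$, and $\beta^0$ is approximately sparse. These papers compare optimal values by the convex Gaussian min-max theorem \cite{Gordon,TOH}, which on the scale of $\hat R$ gives an accuracy of about $n^{1/4}$.

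Outside the proportional regime, Han \cite{Han} found the first order asymptotics of convex constrained least squares for isotropic design, and Cheng and Montanari \cite{CM} treated ridge regression. Lecu\'e and Shang \cite{LS} determined the out-of-sample error of the Lasso up to constant factors for diagonal $\Sigma_0$. Bellec \cite{Bellec18} gave lower bounds for general design and located the critical tuning parameter. As far as we know, no earlier result gives the exact prediction error for arbitrary $\Sigma_0$, or the remainder $O_\PP(1)$ in the proportional regime.

Our proof compares the distributions of the minimizers themselves, by a Kac--Rice computation. The Kac--Rice formula has been applied to empirical risk minimization at the exponential scale in \cite{AMS}. Describing the Lasso by its active coefficients and inactive subgradient is an idea used for fixed design in \cite{Zhou}.

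\section{Organization of the paper}

Section \ref{fixed.section} collects properties of the equations (\ref{fixed.equation}). Section \ref{exact.section} gives the distribution of the Lasso. In Section \ref{error.section} we state a more flexible form of Theorem \ref{main.theorem} and show that it is sharp. Section \ref{noiseless.section} returns to the noiseless Lasso and the compatibility constant, and Section \ref{conclusion.section} is a short conclusion. All proofs are in Section \ref{proofs.section}. The standard facts they use are listed in Section \ref{tools.section}.

The letters $c$ and $C$ denote positive universal constants that may change from line to line. In asymptotic statements $n\to\infty$, and all other parameters may depend on $n$.

\section{The fixed point equations}\label{fixed.section}

One rarely has to solve (\ref{fixed.equation}) exactly. The next definition measures how well a pair satisfies the equations.

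\begin{definition}
The defect of a pair $\tau\ge1$, $0<\zeta\le1$ is
$$\cD(\tau,\zeta):=\frac{\sqrt n}{\tau}\Bigl|\sqrt{\EE\|h^{\tau,\zeta}\|^2}-\sqrt{\tau^2-1}\Bigr|+\sqrt n\,\Bigl|1-\zeta-\frac{\df(\tau,\zeta)}n\Bigr| .$$
\end{definition}

By rotation invariance, nothing changes if $\Sh$ is replaced by another square matrix $A$ with $A^TA=\Sigma_0$.

\begin{lemma}\label{fixed.lemma}
(i) The equations (\ref{fixed.equation}) have a unique solution $(\tau_0,\zeta_0)$.\\
(ii) If $\cD(\tau,\zeta)\le c\sqrt n/\tau^2$, then $\tau_0\le4\tau$.\\
(iii) If $\|\Sigma_0\|_\infty\le1$ and $v^2:=1+\|\Sh\beta^0\|^2$, then $\tau_0\le3v+4v^2\sqrt{n\log(2p)}/\lambda$.
\end{lemma}

For invertible $\Sigma_0$, part (i) is in \cite{CMW}, from which we borrow the variational argument.

\section{The distribution of the Lasso}\label{exact.section}

In this section $\Sigma_0$ is invertible. Let $\xi_0\sim{\cal N}(0,1/n)$ be independent of $\xi$. Writing $h=\Sh(\beta-\beta^0)$, consider the auxiliary problem
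\begin{equation}\label{aux.equation}
\bar\beta:=\argmin_{\beta\in\R^p}\Bigl\{n\Bigl(\sqrt{1+\|h\|^2}-\xi_0-\ip\xi h\Bigr)_+^2+2\lambda\|\beta\|_1\Bigr\}.
\end{equation}
The minimizer is unique. At the minimizer, let $\bar\tau$ be the value of $\sqrt{1+\|h\|^2}$, $\bar b$ the value of the positive part, and $\bar k$ the number of non-zero coefficients. Let $\pi_m(\mu):=e^{-\mu}\mu^m/m!$, with $\pi_m:=0$ for $m<0$, and
$$c_n:=\frac{2\sqrt{2\pi/n}\,(ne/2)^{n/2}\,n!}{\Gamma(n/2)\,n^n}=(2+o(1))\sqrt{\pi n}.$$

\begin{theorem}\label{exact.theorem}
For all measurable $f\ge0$,
$$\EE f\bigl(\hat\beta,\|Y-X\hat\beta\|/\sqrt n\bigr)=\EE\bigl[f(\bar\beta,\bar b)\,W\bigr],$$
where
$$W:=c_n\Bigl[\vartheta\,\pi_{n-\bar k-1}(n\bar b/\bar\tau)+(1-\vartheta)\,\pi_{n-\bar k}(n\bar b/\bar\tau)\Bigr]\one\{\bar b>0\}$$
and $\vartheta\in(0,1]$ is given in (\ref{Jacobian.equation}). In particular $W\le C\sqrt{\bar\tau/\bar b}$.
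\end{theorem}

Thus any event concerning $\hat\beta$ can be studied in the auxiliary problem, without a curvature assumption. Here is a first consequence.

\begin{corollary}\label{gcv.corollary}
Let $\hat k$ be the number of non-zero coefficients of $\hat\beta$. Uniformly in $p$, $\beta^0$, $\lambda$ and invertible $\Sigma_0$,
$$\frac{\|Y-X\hat\beta\|/\sqrt n}{\bigl(1+\|\Sh(\hat\beta-\beta^0)\|^2\bigr)^{1/2}}=1-\frac{\hat k}n+O_\PP\Bigl(\sqrt{\frac{\log n}n}\Bigr).$$
\end{corollary}

This is the relation behind generalized cross-validation. Bellec \cite{Bellec25} proves one of the two inequalities for convex penalties under bounded risk and asks about the other one. For the Lasso, the corollary gives both.

\section{The prediction error}\label{error.section}

\subsection{Upper and lower bounds}

Theorem \ref{main.theorem} is the case $\cD=0$ of the following result.

\begin{theorem}\label{robust.theorem}
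Let $\tau\ge1$, $0<\zeta\le1$ and $\max\{1,\cD^2(\tau,\zeta)\}\le x\le cn/\tau^4$. Then with probability at least $1-e^{-x}$
$$|\hat R-r(\tau,\zeta)|\le C\tau^2\sqrt x .$$
\end{theorem}

Minimizing over $\zeta$ shows that $r^2(\tau,\zeta)\ge n(1-\tau^{-2})$. Together with Lemma \ref{fixed.lemma}(iii), this gives the next corollary.

\begin{corollary}
If $\tau_0=o(n^{1/4})$, then $\hat R=r_0+O_\PP(\tau_0^2)$, and $\hat R/r_0\to1$ in probability as soon as $r_0\to\infty$. If $\|\Sigma_0\|_\infty\le1$, $\|\Sh\beta^0\|=O(1)$ and $\sqrt{n\log(2p)}=O(\lambda)$, then $\hat R=r_0+O_\PP(1)$.
\end{corollary}

\subsection{Sharpness}

For bounded $\tau_0$ a remainder of order one cannot be avoided: for $p=1$ and $\lambda\downarrow0$, $\hat R^2$ tends to a $\chi_1^2$ variable. The next theorem treats growing $\tau_0$.

\begin{theorem}\label{sharp.theorem}
Let $t_n\to\infty$, $t_n\le cn^{1/4}$ and $R_n:=\sqrt{n(t_n^2-1)}-1$.\\
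(a) There is a sequence of problems with $\tau_0\le4t_n$ for which both $\PP(\hat R\ge R_n)$ and $\PP(\hat R\le R_n-t_n^2/40)$ stay away from zero.\\
(b) If $t_n\asymp n^{1/4}$, there is a sequence of problems with $\tau_0\le4t_n$ for which both $\PP(\hat R\ge R_n)$ and $\PP(\hat R\le R_n/2)$ stay away from zero.
\end{theorem}

By (a), no deterministic centering gives a remainder $o_\PP(\tau_0^2)$ in general. By (b), the condition $\tau_0=o(n^{1/4})$ cannot be relaxed to $\tau_0\le c_1n^{1/4}$, however small $c_1$ is, even if one only asks for the leading term.

\section{Comparison with the noiseless Lasso}\label{noiseless.section}

In this section $\|\Sigma_0\|_\infty=1$. The noiseless Lasso and its ``bias'' are
$$\beta^*\in\argmin_{\beta\in\R^p}\Bigl\{n\|\Sh(\beta-\beta^0)\|^2+2\lambda\|\beta\|_1\Bigr\},\qquad B:=\sqrt n\,\|\Sh(\beta^*-\beta^0)\| .$$
The compatibility constant is $\kappa^2(S):=\min\{|S|\,\|\Sh u\|^2:\ \|u_S\|_1-\|u_{-S}\|_1=1\}$.

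\begin{condition}[betamin]\label{betamin.condition}
We have $\kappa(S_0)>0$, and some minimizer $u^*$ in the definition of $\kappa^2(S_0)$ satisfies
${\rm sign}(u_j^*)\beta_j^0>\lambda|u_j^*|/(n\|\Sh u^*\|^2)$ for all $j\in S_0$.
\end{condition}

It is shown in \cite{vdG} that $B^2\le\lambda^2s_0/(n\kappa^2(S_0))$, with equality under Condition \ref{betamin.condition} (Theorem 5.1 there). Put $\tau_*^2:=1+B^2/n$, $\log_+:=\max\{\log,0\}$ and
$$\cG:=\frac1{\Lambda_{\max}}\biggl(\frac{\lambda}{\tau_*\sqrt n}-\sqrt{2\log_+\frac p{1+B^2}}\,\biggr).$$

\begin{theorem}\label{noiseless.theorem}
If $B^2=O(n)$ and $\cG\to\infty$, then
$$\hat R=B\bigl(1+O(1/\cG)\bigr)+O_\PP(1).$$
If moreover Condition \ref{betamin.condition} holds, then (\ref{vdG.equation}) is true.
\end{theorem}

Since $\kappa^2(S_0)\le\Lambda^2_{\max}$, condition (V2) applies to $S_0$. Hence (V1)--(V3) imply $B^2=o(n)$ and $\cG\to\infty$, and Theorem \ref{noiseless.theorem} contains Theorem 1.1 of \cite{vdG}. Compatibility constants of other sets than $S_0$ no longer appear, and the error may be of order $n$. When $B^2=o(n)$, the parameter $\lambda/\sqrt n$ may go down to $1+\eta$ times the level $\sqrt{2\log_+(p/(1+B^2))}$, for any fixed $\eta>0$, as long as $\Lambda_{\max}=o(\lambda/\sqrt n)$. This level agrees to first order with the critical one in \cite{Bellec18}.

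The next example shows that (V1) cannot be relaxed to $O(\log p)$. Let $z_1,\dots,z_p$ be independent ${\cal N}(0,I_n)$ vectors. Take the columns $X_j:=(z_1+z_2)/2+z_j/\sqrt2$ for $3\le j\le N+2$, and $X_j:=z_j$ otherwise.

\begin{lemma}\label{example.lemma}
In this design let $p=n$, $1\le N\le\sqrt n$, $\lambda=5\sqrt{n\log n}$ and $\beta^0=(M_n,M_n,0,\dots,0)$ with $M_n$ large enough. Then $\Lambda^2_{\max}\le N+2$, $\kappa^2(S)\ge c/N$ for all non-empty $S$, $\kappa^2(S_0)=1$, and Condition \ref{betamin.condition} holds. We have
$$\hat R=\sqrt{\frac{\lambda^2s_0}{n\kappa^2(S_0)}+\frac N2}+O_\PP(1).$$
\end{lemma}

For $N\asymp\log n$, conditions (V2) and (V3) hold and (\ref{vdG.equation}) is off by a constant factor.

\section{Conclusion}\label{conclusion.section}

For Gaussian design, the equations (\ref{fixed.equation}) determine the prediction error of the Lasso whenever $\tau_0=o(n^{1/4})$. Sparsity, betamin, eigenvalue and compatibility conditions are needed only to make their solution explicit. For larger $\tau_0$, concentration requires further assumptions. Our argument uses the Gaussian distribution of the design in an essential way and does not address other designs.

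\section{Proofs}\label{proofs.section}

\subsection{A deterministic inequality}

We work with the variable $h=\Sh(\beta-\beta^0)$ and the closed convex function
$$g(h):=(\lambda/n)\min\{\|\beta\|_1:\ \Sh(\beta-\beta^0)=h\}.$$
The vector $h=h^{\tau,\zeta}$ is characterized by $\zeta(\tau\xi-h)\in\partial g(h)$. It is the value at $\tau\xi$ of a proximal map.

A {\it state} is a triple $\sigma=(h,s,b)$ with $s\in\partial g(h)$ and $b>0$. We write
$$\tilde h:=(1,h),\qquad\tau_h:=\|\tilde h\|,\qquad e:=\tilde h/\tau_h,$$
and define $T\sigma=(T_0\sigma,T_1\sigma)\in\R\times\R^p$ by
$$T_1\sigma:=s/b+h/\tau_h,\qquad T_0\sigma:=\tau_h-b-\ip{T_1\sigma}h .$$
For every $h'$ these definitions give
\begin{equation}\label{T.equation}
\ip{T\sigma}{\tilde h}=\tau_h-b,\qquad \ip s{h'-h}=b\ip{T\sigma-e}{\tilde h'}+b^2 .
\end{equation}
The equation $T\sigma=(\xi_0,\xi)$ is the optimality condition of (\ref{aux.equation}) with $\bar b=b>0$. For a state $\sigma_i$ we abbreviate $\tau_i:=\tau_{h_i}$, $i=1,2$.

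\begin{lemma}\label{stable.lemma}
Let $\sigma_1,\sigma_2$ be states with $\|T_1\sigma_2-T_1\sigma_1\|\le\delta$ and $|T_0\sigma_2-T_0\sigma_1|\le\tau_1\delta$.\\
(a) If $16\tau_1^2\delta<1$, then $\tau_2<2\tau_1$.\\
(b) $\|b_2e_2-b_1e_1\|^2\le4\max\{1,b_1/\tau_1\}\,\tau_1^2(1+b_1\tau_2)\,\delta^2$. In particular $T$ is injective.
\end{lemma}

{\bf Proof of Lemma \ref{stable.lemma}.}
Let $(v_0,v):=T\sigma_2-T\sigma_1$ and $\Delta:=\|e_2-e_1\|$. By (\ref{T.equation}),
\begin{align*}
\ip{s_1}{h_2-h_1}&=b_1\bigl(b_1-b_2+\tau_2\Delta^2/2-v_0-\ip v{h_2}\bigr),\\
\ip{s_2}{h_1-h_2}&=b_2\bigl(b_2-b_1+\tau_1\Delta^2/2+v_0+\ip v{h_1}\bigr).
\end{align*}
The sum is at most zero because $\partial g$ is monotone. Hence
\begin{equation}\label{basic.equation}
(b_2-b_1)^2+\tfrac12(b_1\tau_2+b_2\tau_1)\Delta^2\le v_0(b_1-b_2)+\ip v{b_1h_2-b_2h_1}.
\end{equation}
Comparing the first coordinates of $e_1$ and $e_2$ gives $|1/\tau_1-1/\tau_2|\le\Delta$.

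If $\tau_2\ge2\tau_1$, the right side of (\ref{basic.equation}) is at most $2\delta(b_1\tau_2+b_2\tau_1)$. Then $1/(4\tau_1^2)\le\Delta^2\le4\delta$, which proves (a).

For (b), note that $\|h_2-h_1\|\le\tau_2\Delta+|\tau_2-\tau_1|\le2\tau_1\tau_2\Delta$. The right side of (\ref{basic.equation}) equals
\begin{align*}
(v_0+\ip v{h_1})(b_1-b_2)+b_1\ip v{h_2-h_1}&\le2\tau_1\delta|b_2-b_1|+2b_1\tau_1\tau_2\delta\Delta\\
&\le\tfrac12(b_2-b_1)^2+\tfrac12b_1\tau_2\Delta^2+2\tau_1^2(1+b_1\tau_2)\delta^2 .
\end{align*}
So $(b_2-b_1)^2+b_2\tau_1\Delta^2\le4\tau_1^2(1+b_1\tau_2)\delta^2$. Finally, $\|b_2e_2-b_1e_1\|^2=(b_2-b_1)^2+b_1b_2\Delta^2$. \qed

Only inner products and monotonicity were used. The lemma therefore also holds in the space $L^2$ of square integrable functions of $\xi$, with $s\in\partial g(h)$ required almost surely.

\subsection{Proof of Lemma \ref{fixed.lemma}}

(i) Consider on $L^2$ the convex, lower semicontinuous functional
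$$J(h):=\tfrac12\Bigl(\sqrt{1+\EE\|h\|^2}-\EE\ip\xi h\Bigr)_+^2+\EE g(h).$$
Since $g$ grows at least linearly, $\EE\|h\|$ is bounded on sublevel sets. Truncating $\|\xi\|$ at a large level $K$ gives $\EE\ip\xi h\le K\EE\|h\|+\frac12\sqrt{\EE\|h\|^2}$. So sublevel sets are bounded in $L^2$, and a minimizer $h$ exists. Let $\tau^2:=1+\EE\|h\|^2$ and $b:=(\tau-\EE\ip\xi h)_+$. Optimality means that $b(\xi-h/\tau)\in\partial g(h)$ almost surely.

If $b=0$, then $h$ is the constant $-\Sh\beta^0$, and so $b=\tau>0$, a contradiction. Hence $\zeta:=b/\tau>0$, $h=h^{\tau,\zeta}$, and (\ref{fixed.equation}) holds. As $h$ is a monotone function of $\xi$, we have $\EE\ip\xi h\ge0$ and $\zeta\le1$. Conversely, any solution of (\ref{fixed.equation}) gives a state $(h,\zeta(\tau\xi-h),\tau\zeta)$ in $L^2$ whose image under $T$ is $(0,\xi)$. Uniqueness follows because $T$ is injective.

(ii) Let $\sigma_1$ be the state in $L^2$ built in the same way from $(\tau,\zeta)$, and let $\delta:=\cD/\sqrt n$. Then $|\tau_1-\tau|\le\tau\delta$. The vector $T_1\sigma_1-\xi=(1/\tau_1-1/\tau)h_1$ has norm at most $\delta$, and $|T_0\sigma_1|\le C\tau\delta$. Apply Lemma \ref{stable.lemma}(a) with $\sigma_2$ the exact solution.

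(iii) At the minimizer, $J(h)\le J(-\Sh\beta^0)=v^2/2$. So $b\le v$ and $\EE\|\beta^{\tau_0,\zeta_0}\|_1\le nv^2/(2\lambda)$. The event $\Omega:=\{\|\Sh\xi\|_\infty>4\sqrt{\log(2p)/n}\}$ has probability at most $(2p)^{-7}$, whence $\EE\|\xi\|^2\one_\Omega\le\sqrt3\,p\,(2p)^{-7/2}\le1/4$. Using H\"older's inequality off $\Omega$ and the Cauchy--Schwarz inequality on $\Omega$,
$$\tau_0=b+\EE\ip\xi{\Sh\beta^{\tau_0,\zeta_0}}\le v+2v^2\sqrt{n\log(2p)}/\lambda+(\tau_0+v)/2 .$$
Rearranging gives (iii). \qed

\subsection{Proof of Theorem \ref{exact.theorem}}

Here $\Sigma_0$ is invertible, and $Z:=X\Sigma_0^{-1/2}$ is a standard Gaussian matrix. We compute the Jacobian of $T$ and the density of the Lasso in the same coordinates. For later use we allow the tuning parameter $\alpha\lambda$ with $\alpha\ge1$.

\subsubsection{Cells and the Jacobian of $T$}

Fix a sign vector with support $S$ and let $k:=|S|$. Its {\it cell} consists of the states for which $\beta^0+\Sigma_0^{-1/2}h$ has these signs and $|(\Sh s)_j|<\lambda/n$ for $j\notin S$. Let $V:=\Sh\R^S$. On the cell, $h$ ranges over an open subset of a translate of $V$, and $s$ over an open subset of a translate of $V^\perp$. We write $\int\cdot\,d\sigma$ for the Lebesgue integral $dh\,ds\,db$, summed over the cells. A subscript $V$ denotes the projection of a vector on $V$, or the restriction of a quadratic form to $V$.

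Put
$$w:=s/b,\qquad Q:=I-hh^T/\tau_h^2,\qquad q:=w_V^TQ_V^{-1}w_V ,$$
with $q:=0$ and empty determinants equal to one if $k=0$. Differentiation gives
$$dT_1=ds/b+Q\,dh/\tau_h-w\,db/b,\qquad dT_0+\ip h{dT_1}=-\ip w{dh}-db .$$
The variable $ds$ enters only the $V^\perp$-component of the first expression. Therefore
\begin{equation}\label{Jacobian.equation}
|\det T'|=b^{k-p}\det\Bigl(\frac{Q_V}{\tau_h}+\frac{w_Vw_V^T}b\Bigr)=\frac{b^{k-p}\tau_h^{-k}\det Q_V}{\vartheta},\qquad\vartheta:=\frac1{1+\tau_hq/b}.
\end{equation}

\subsubsection{The density of the Lasso}

Let $\hat h_\alpha$ correspond to the Lasso with tuning parameter $\alpha\lambda$, and let $y_\alpha:=\epsilon-Z\hat h_\alpha$ be its residual, which is non-zero if $Y\ne0$. By the Karush--Kuhn--Tucker (KKT) conditions,
$$\hat\sigma_\alpha=(\hat h_\alpha,\hat s_\alpha,\hat b_\alpha):=\Bigl(\hat h_\alpha,\ \frac{Z^Ty_\alpha}{n\alpha},\ \frac{\|y_\alpha\|}{\alpha\sqrt n}\Bigr)$$
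is a state. Let $P_\alpha$ be the projection on the span of the active columns of $X$, and $\omega_\alpha:=\|P_\alpha y_\alpha\|^2/\|y_\alpha\|^2$. For a state $\sigma$ define
\begin{equation}\label{Rsigma.equation}
R(\sigma):=\sqrt n\,\|be-(1,0)\|=\sqrt{n(1/\tau_h-b)^2+n\|h\|^2/\tau_h^2}.
\end{equation}
For $x>0$, let ${\cal B}_\alpha$ be the event
$$\bigl|\,\|Z\hat h_\alpha\|-R(\hat\sigma_\alpha)\bigr|>\sqrt n\,|T_0\hat\sigma_\alpha|+2+2\sqrt x .$$
Finally, $\varphi$ is the density of ${\cal N}(0,I_{p+1}/n)$.

\begin{lemma}\label{density.lemma}
Fix $\alpha\ge1$ and write $a:=(\alpha-1)b$ and $\mu:=n(b+a)/\tau_h$. For measurable $f\ge0$,
\begin{align*}
\EE\bigl[f(\hat\sigma_\alpha)(1-\omega_\alpha)\bigr]&=c_n\int f(\sigma)\,\alpha\vartheta\,\pi_{n-k-1}(\mu)\,\varphi(T_0\sigma-a,T_1\sigma)\,|\det T'|\,d\sigma,\\
\EE\bigl[f(\hat\sigma_\alpha)\,\omega_\alpha\bigr]&=c_n\int f(\sigma)\,(1-\vartheta)\,\pi_{n-k}(\mu)\,\varphi(T_0\sigma-a,T_1\sigma)\,|\det T'|\,d\sigma .
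\end{align*}
If the indicator of ${\cal B}_\alpha$ is inserted in either expectation, the result is at most $3e^{-x}$ times that expectation.
\end{lemma}

{\bf Proof of Lemma \ref{density.lemma}.}

{\it Step 1: a fixed $h$.} Put
$$y:=\epsilon-Zh,\quad\rho:=\|y\|/\sqrt n,\quad\nu:=y/\|y\|,\quad w:=Z^T\nu/\sqrt n,\quad H:=Z^T(I-\nu\nu^T)Z,$$
so that $Z^TZ=nww^T+H$. At $h=\hat h_\alpha$ we have $\rho=\alpha\hat b_\alpha$ and $w=\hat s_\alpha/\hat b_\alpha$, in agreement with the earlier meaning of $w$.

We have $y\sim{\cal N}(0,\tau_h^2I_n)$ and $Z=-yh^T/\tau_h^2+Z'$, where $Z'$ is independent of $y$ and has i.i.d.\ ${\cal N}(0,Q)$ rows. Hence, given $\rho$, the vector $w$ is ${\cal N}(-\rho h/\tau_h^2,Q/n)$. The matrix $H$ is independent of $(\rho,w)$ and distributed as $N^TN$, where $N$ has $n-1$ i.i.d.\ ${\cal N}(0,Q)$ rows. Since $Q^{-1}=I+hh^T$ and $\det Q=\tau_h^{-2}$, the density of $(\rho,w)$ is
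$$m_h(\rho,w)=\frac{2(n/2)^{n/2}}{\Gamma(n/2)}\Bigl(\frac n{2\pi}\Bigr)^{p/2}\Bigl(\frac\rho{\tau_h}\Bigr)^{n-1}\exp\Bigl[-\frac n2\Bigl(\|w\|^2+(\rho+\ip wh)^2\Bigr)\Bigr].$$
Now let $\sigma$ be a state, $\rho=\alpha b$ and $w=s/b$. Then $T_0\sigma-a=1/\tau_h-\rho-\ip wh$, and so
$$(T_0\sigma-a)^2+\|T_1\sigma\|^2=\|w\|^2+(\rho+\ip wh)^2+1-2\rho/\tau_h .$$
It follows that
\begin{equation}\label{m.equation}
m_h(\alpha b,s/b)=c_n\,\frac{\mu^{n-1}e^{-\mu}}{(n-1)!}\,\varphi(T_0\sigma-a,T_1\sigma).
\end{equation}

{\it Step 2: the Kac--Rice formula.} On a cell the KKT conditions read
$$F(h,s):=Z^T(\epsilon-Zh)/n-\alpha s=\rho w-\alpha s=0.$$
The map $F$ is affine, with $|\det F'|=\alpha^{p-k}\det(w_Vw_V^T+H_V/n)$. By Lemma \ref{lasso.lemma}, almost surely the Lasso is the only zero in the union of the cells, and $\det F'\ne0$ on its cell.

Let $f(\sigma,H)$ be continuous with compact support, with $\sigma$ in one cell, and let $\phi_j$ be an approximate identity on $\R^p$. The random integral
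$$\int f\bigl((h,s,\rho(h)/\alpha),H(h)\bigr)\,|\det F'|\,\phi_j(F(h,s))\,dh\,ds$$
is bounded by $\sup|f|$ and converges almost surely to $f(\hat\sigma_\alpha,H(\hat h_\alpha))$. For fixed $(h,s)$, the pair $(\rho/\alpha,F)$ has the continuous density $\alpha\rho^{-p}m_h(\rho,(F+\alpha s)/\rho)$. Taking expectations and letting $j\to\infty$, we obtain
\begin{equation}\label{KR.equation}
\EE f(\hat\sigma_\alpha,H(\hat h_\alpha))=\int\alpha^{1-k}b^{-p}\,m_h(\alpha b,w)\,\EE\bigl[f(\sigma,H)\det(w_Vw_V^T+H_V/n)\bigr]\,d\sigma ,
\end{equation}
where now $w=s/b$ and $H=N^TN$. This is an equality of measures, so it holds for all measurable $f\ge0$.

{\it Step 3: the determinant.} Write $\det(w_Vw_V^T+H_V/n)=D_0+D_1$, where
$$D_0:=\det(H_V/n),\qquad D_1:=w_V^T\,{\rm adj}(H_V/n)\,w_V .$$
At the Lasso, $\omega_\alpha=w_V^T(w_Vw_V^T+H_V/n)^{-1}w_V=D_1/(D_0+D_1)$. So the weights $1-\omega_\alpha$ and $\omega_\alpha$ replace the determinant in (\ref{KR.equation}) by $D_0$ and $D_1$. The moments of Wishart minors are
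$$\EE D_0=\frac{(n-1)!}{n^k(n-k-1)!}\det Q_V,\qquad\EE D_1=\frac{(n-1)!}{n^{k-1}(n-k)!}\,q\det Q_V,$$
with $1/m!:=0$ for $m<0$. Insert these and (\ref{m.equation}) in (\ref{KR.equation}), and use $\mu=n\alpha b/\tau_h$. The two densities become
$$c_n\,b^{k-p}\tau_h^{-k}\det Q_V\;\varphi(T_0\sigma-a,T_1\sigma)$$
multiplied by $\alpha\pi_{n-k-1}(\mu)$ and by $(\tau_hq/b)\pi_{n-k}(\mu)$, respectively. By (\ref{Jacobian.equation}) these are the stated formulas.

{\it Step 4: the event ${\cal B}_\alpha$.} At the Lasso, $\|Zh\|^2=n\ip wh^2+h^THh$ and $\ip wh=1/\tau_h-b-T_0\sigma$. If $h=0$, then ${\cal B}_\alpha$ does not occur. Otherwise write, in (\ref{KR.equation}), $Nh=(\|h\|/\tau_h)u$ with $u\sim{\cal N}(0,I_{n-1})$. In view of (\ref{Rsigma.equation}), ${\cal B}_\alpha$ implies the event
$${\cal A}:=\bigl\{\bigl|\,\|u\|-\sqrt n\,\bigr|>2+2\sqrt x\bigr\},\qquad \PP({\cal A})\le2e^{-2x}.$$
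Decompose $N=uv^T+N'$ with $v$ deterministic and $N'$ independent of $u$. By the Cauchy--Binet formula, $D_0$ and $D_1$ are sums of squares of minors of the matrix obtained by stacking $w_V^T$ on $N_V/\sqrt n$. Given $N'$, each minor $L$ is affine in $u$, because $uv^T$ has rank one. It is therefore Gaussian, so that $\EE[L^4|N']\le3\,\EE[L^2|N']^2$. The Cauchy--Schwarz inequality gives $\EE L^2\one_{\cal A}\le\sqrt{3\PP({\cal A})}\,\EE L^2$. Hence $\EE D_i\one_{\cal A}\le3e^{-x}\EE D_i$ for $i=0,1$. \qed

\subsubsection{Finalizing the proof}

All minimizers of (\ref{aux.equation}) have the same $\bar b$, by strict convexity of the square. If $\bar b=0$, the optimality condition forces $\bar\beta=0$. If $\bar b>0$, the minimizer is given by the unique state $\bar\sigma$ with $T\bar\sigma=(\xi_0,\xi)$. The states outside the cells form a finite union of sets of dimension at most $p$, so their image under $T$ is a null set. Add the two formulas of Lemma \ref{density.lemma} with $\alpha=1$ and change variables by $T$. This gives the identity of Theorem \ref{exact.theorem}. The bound on $W$ follows from $\pi_m(\mu)\le\mu^{-1/2}$. \qed

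{\bf Proof of Corollary \ref{gcv.corollary}.}
From $m!\ge(m/e)^m$ and $\log u\le2(\sqrt u-1)$ we get $\pi_m(\mu)\le\exp[-(\sqrt\mu-\sqrt m)^2]$. So $W\le c_ne^{-t^2}$ when $|\sqrt{n\bar b/\bar\tau}-\sqrt{n-\bar k}|>1+t$. By Theorem \ref{exact.theorem}, the corresponding event for the Lasso has probability at most $c_ne^{-t^2}$. Take $t^2=\log n$. \qed

\subsection{Proof of Theorems \ref{robust.theorem} and \ref{main.theorem}}

Until the last step we assume that $\Sigma_0$ is invertible, and we only require $\cD(\tau,\zeta)\le2\sqrt x$. Put
$$r:=r(\tau,\zeta),\qquad b_\circ:=\tau\zeta,\qquad\delta:=\sqrt{x/n}.$$
By the choice of $c$ in the theorem, we may take $\tau^2\delta$ as small, and $n$ as large, as we need.

We first construct states that nearly solve the auxiliary problem and have $R(\sigma)$ close to $r$. Lemma \ref{stable.lemma} then locates $\bar\sigma$, and Lemma \ref{density.lemma} transfers this to the Lasso. The density $W$ is large when $\bar b/\bar\tau$ is small. We deal with this by randomizing the tuning parameter and by excluding large $\tau_h$ separately.

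\subsubsection{Reference states}

\begin{lemma}\label{reference.lemma}
There is a Borel set $E\subset\R^p$ with $\PP(\xi\in E)\ge1/2$, and for each $\xi\in E$ a state $\sigma_1$, depending measurably on $\xi$, such that
$$|b_1/b_\circ-1|\le C/\sqrt n,\qquad|\tau_1-\tau|\le C\tau\delta,\qquad|R(\sigma_1)-r|\le C\tau\sqrt x,$$
$$\|T_1\sigma_1-\xi\|\le C\delta,\qquad|T_0\sigma_1|\le C\tau\delta .$$
\end{lemma}

{\bf Proof of Lemma \ref{reference.lemma}.}
Let $\gamma:=\sqrt n\xi$ and $\eta(\gamma):=\sqrt n\,h^{\tau,\zeta}/\tau$. Being a proximal map, $\eta$ is $1$-Lipschitz and is the gradient of a convex function $\psi$. We have $\EE\ip\gamma\eta=d:=\df(\tau,\zeta)$ and $\EE\|\eta\|^2\le(\sqrt n+\cD)^2\le4n$. The variable $\ip\gamma\eta$ need not concentrate, so we rescale $\gamma$ slightly. Put $\eta_t:=\eta((1+t)\gamma)$ and
\begin{align*}
f(t)&:=\psi((1+t)\gamma)-\psi(\gamma)-td+nt^2,\\
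A(t)&:=\psi((1+t)\gamma)-\psi(\gamma)-t\ip\gamma{\eta_0}.
\end{align*}
Both functions are convex and vanish at zero. Since $\nabla\psi$ is $1$-Lipschitz, $A(t)\ge\|\eta_t-\eta_0\|^2/2$. Moreover $\EE f(t)=\EE A(t)+nt^2$.

Let $K:=170$ and choose $t_-<0<t_+$ with $\EE f(t_\pm)=K$. Then $|t_\pm|\le\sqrt{K/n}\le1/2$ and $\EE A(t_\pm)\le K$. The gradient of $f(t)$ in $\gamma$ is $(1+t)(\eta_t-\eta_0)+t\eta_0$. So the Poincar\'e inequality gives ${\rm Var}f(t_\pm)\le9K+8K$, and it also gives ${\rm Var}\|\eta_0\|\le1$. Let $E$ be the set on which
$$f(t_\pm)>0,\qquad A(t_\pm)\le10K,\qquad\Bigl|\,\|\eta_0\|-\sqrt{\EE\|\eta_0\|^2}\Bigr|\le5 .$$
By the inequalities of Chebyshev and Markov, each of these five conditions fails with probability at most $1/10$.

On $E$ the unique minimizer $t$ of $f$ lies in $(t_-,t_+)$. It satisfies
$$\ip\gamma{\eta_t}=d-2nt,\qquad\|\eta_t-\eta_0\|^2\le2A(t)\le20K .$$
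Define $h_1:=\tau\eta_t/\sqrt n$, $b_1:=(1+t)b_\circ$ and $s_1:=b_1\xi-\zeta h_1$. This is a state. The bound on the defect gives
$$\|h_1\|=\sqrt{\tau^2-1}+O(\tau\delta),\qquad\ip\xi{h_1}=\tau(d/n-2t)=\tau-b_\circ+O(\tau\delta).$$
Hence $\tau_1=\tau+O(\tau\delta)$, and $T_1\sigma_1-\xi=(1/\tau_1-1/((1+t)\tau))h_1$ has norm $O(\delta)$. It follows that $T_0\sigma_1=O(\tau\delta)$. Finally, $R(\sigma_1)/\sqrt n$ and $r/\sqrt n$ are the distances in the plane from $(1,0)$ to $(b_1/\tau_1)(1,\|h_1\|)$ and to $\zeta(1,\sqrt{\tau^2-1})$. These two points are $O(\tau\delta)$ apart. \qed

\subsubsection{A random tuning parameter}

Let $a_\alpha:=(\alpha-1)\hat b_\alpha$ for $\alpha\ge1$. Monotonicity of $\partial g$ gives $\ip{y_1-y_\alpha}{y_\alpha/\alpha-y_1}\ge0$, and therefore
\begin{equation}\label{path.equation}
\bigl|\hat R-\|Z\hat h_\alpha\|\bigr|\le\|y_1-y_\alpha\|\le(1-1/\alpha)\|y_\alpha\|=\sqrt n\,a_\alpha .
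\end{equation}
The path $\alpha\mapsto y_\alpha$ is continuous and piecewise affine, with derivative $P_\alpha y_\alpha/\alpha$ (Lemma \ref{lasso.lemma}). So, except at finitely many points,
\begin{equation}\label{derivative.equation}
\frac{da_\alpha}{d\alpha}=\hat b_\alpha\Bigl(\omega_\alpha+\frac{1-\omega_\alpha}\alpha\Bigr).
\end{equation}
Thus $a_\alpha$ increases from $0$ to $\|Y\|/\sqrt n$. Let $U$ be uniform on $[0,1/\sqrt n]$ and independent of the data. Let $\check\alpha$ solve $a_{\check\alpha}=U$, and write $\check\sigma=(\check h,\check s,\check b):=\hat\sigma_{\check\alpha}$ and $\check\tau:=\tau_{\check h}$. The solution exists if $\|Y\|>1$, which fails with probability at most $e^{-x}$. Events concerning $\check\sigma$ or $\bar\sigma$ are understood to include the existence of that state.

\begin{lemma}\label{average.lemma}
We have $\PP({\cal B}_{\check\alpha})\le3e^{-x}$, and for every measurable set ${\cal S}$ of states
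$$\PP(\check\sigma\in{\cal S})\le C\,\EE\Bigl[\one\{\bar\sigma\in{\cal S}\}\,e^{\sqrt n|\xi_0|}\min\Bigl\{\bar\tau,\sqrt{\bar\tau/\bar b}\Bigr\}\Bigr].$$
\end{lemma}

{\bf Proof of Lemma \ref{average.lemma}.}
Substituting $U=a_\alpha$,
$$\PP(\check\sigma\in{\cal S})=\sqrt n\int_1^\infty\EE\Bigl[\one\{\hat\sigma_\alpha\in{\cal S},\ a_\alpha\le1/\sqrt n\}\,\frac{da_\alpha}{d\alpha}\Bigr]d\alpha .$$
The same formula holds with ${\cal B}_{\check\alpha}$ inserted on the left and ${\cal B}_\alpha$ on the right. So the first claim follows from (\ref{derivative.equation}) and the last statement of Lemma \ref{density.lemma}.

Next apply the two formulas of that lemma. The factor $1/\alpha$ in (\ref{derivative.equation}) cancels the factor $\alpha$ there. For fixed $\sigma$ we have $b\,d\alpha=da$. Hence the probability equals
$$c_n\sqrt n\int_{\cal S}\int_0^{1/\sqrt n}\bigl[\vartheta\pi_{n-k-1}+(1-\vartheta)\pi_{n-k}\bigr]\Bigl(\frac{n(b+a)}{\tau_h}\Bigr)\,\varphi(T_0\sigma-a,T_1\sigma)\,da\,|\det T'|\,d\sigma .$$
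Here $\varphi(T_0\sigma-a,T_1\sigma)\le e^{\sqrt n|T_0\sigma|}\varphi(T\sigma)$. As $\int_0^\infty\pi_m\le1$ and $\pi_m(\mu)\le\mu^{-1/2}$,
$$\sqrt n\int_0^{1/\sqrt n}\pi_m\Bigl(\frac{n(b+a)}{\tau_h}\Bigr)da\le\frac1{\sqrt n}\min\Bigl\{\tau_h,\sqrt{\tau_h/b}\Bigr\}.$$
Use $c_n\le C\sqrt n$ and change variables by $T$. \qed

\subsubsection{Excluding large $\check\tau$}

\begin{lemma}\label{large.lemma}
With probability at least $1-Ce^{-x}$, either $\check\tau\le4\tau$ or $b_\circ+\check b\le C\tau\delta$.
\end{lemma}

{\bf Proof of Lemma \ref{large.lemma}.}
Let $\theta\ge0$, with $n\theta^2\sim\chi_n^2$, be independent of $(\xi_0,\xi)$, and put
$$\ell(h):=\|\epsilon-Zh\|/\sqrt n,\qquad\bar\ell(h):=(\theta\tau_h-\xi_0-\ip\xi h)_+ .$$
Let $M$ be a median of $b_1^2/2+g(h_1)$ given $\xi\in E$, with the states of Lemma \ref{reference.lemma}. Let $E_-$ and $E_+$ be the parts of $E$ where this quantity is at most $M$ and at least $M$. Each has probability at least $1/4$. By Lemma \ref{gauss.lemma}, with probability at least $1-Ce^{-x}$, the vector $\xi$ is within $C\delta$ of both sets and $|\xi_0|+|\theta-1|\le C\delta$. On this event each of the two sets supplies a reference state $\sigma_1$ such that, for all $h$,
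$$\theta\tau_h-\xi_0-\ip\xi h=\tau_h-\ip{T\sigma_1}{\tilde h}+O\bigl(\delta(\tau_h+\tau)\bigr).$$

For the state from $E_-$, (\ref{T.equation}) gives $\bar\ell(h_1)\le b_1+C\tau\delta$. Thus
\begin{equation}\label{upper.equation}
\min_h\{\bar\ell^2(h)/2+g(h)\}<M+C(b_\circ\tau\delta+\tau^2\delta^2).
\end{equation}
Now take the state from $E_+$. Let $K:=b_\circ(1+C/\sqrt n)$ be a deterministic upper bound for $b_1$, and let $\tau_h\ge4\tau$. Since $\tau_1\le2\tau$, the vector $e=\tilde h/\tau_h$ satisfies $1-\ip{e_1}e=\|e_1-e\|^2/2\ge1/(32\tau^2)$. By the subgradient inequality at $h_1$ and (\ref{T.equation}),
$$K\bar\ell(h)+g(h)\ge g(h_1)+b_1^2+b_1\tau_h\bigl(1-\ip{e_1}e-C\delta\bigr)\ge M+\frac{b_1^2}2+\frac{b_1}{16\tau}.$$
We have $b_1\ge b_\circ/2$ and $K^2-b_1^2\le Cb_\circ\tau\delta$. As $\tau^2\delta$ is small,
\begin{equation}\label{lower.equation}
\inf_{\tau_h\ge4\tau}\{K\bar\ell(h)+g(h)\}>M+\frac{K^2}2+\frac{b_\circ}{40\tau}.
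\end{equation}
The right sides of (\ref{upper.equation}) and (\ref{lower.equation}) are deterministic. By Lemma \ref{gordon.lemma}, with probability at least $1-Ce^{-x}$ both hold, as weak inequalities, with $\ell$ in place of $\bar\ell$.

We have $\ell(\check h)=\check b+U$. By the KKT conditions, $\check h$ minimizes $(\ell-U)_+^2/2+g$. Hence $\check b^2/2+g(\check h)\le\min\{\ell^2/2+g\}$. If $\check\tau>4\tau$, we subtract (\ref{lower.equation}), evaluated at $\check h$, from (\ref{upper.equation}). Since $KU\le2b_\circ\delta$, this gives
$$\frac{(\check b-K)^2}2+\frac{b_\circ}{40\tau}\le C(b_\circ\tau\delta+\tau^2\delta^2).$$
The term $Cb_\circ\tau\delta$ is at most $b_\circ/(80\tau)$. So $b_\circ\le C\tau^3\delta^2\le C\tau\delta$ and $\check b\le K+C\tau\delta\le C\tau\delta$. \qed

\subsubsection{Collecting the pieces}

For a state $\sigma$ let $D(\sigma):=\sqrt n\,({\rm dist}(T_1\sigma,E)+|T_0\sigma|)$. Suppose that $\tau_h\le4\tau$. We compare $\sigma$, by Lemma \ref{stable.lemma}(b), with the reference state of an almost nearest point of $E$ to $T_1\sigma$. This gives
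\begin{equation}\label{close.equation}
\sqrt n\,|b-b_\circ|+|R(\sigma)-r|\le C\tau\sqrt{1+\zeta\tau^2}\,\bigl(D(\sigma)+\sqrt x\bigr).
\end{equation}
Let $L:=\min\{\tau,1/\zeta\}$. For the same states,
\begin{equation}\label{weight.equation}
\min\bigl\{\tau_h,\sqrt{\tau_h/b}\bigr\}\le C(1+D(\sigma))L .
\end{equation}
Indeed, the left side is at most $4\tau$. If $b\ge b_\circ/2$, it is at most $\sqrt{8/\zeta}$. If $b<b_\circ/2$, then (\ref{close.equation}) and $\tau^2\delta\le1$ give $\tau\zeta\le C(1+D(\sigma))$, so that $4\tau\le C(1+D(\sigma))/\zeta$.

By Lemma \ref{gauss.lemma}, $\PP(D(\bar\sigma)>t)\le Ce^{-ct^2}$. So Lemma \ref{average.lemma} and (\ref{weight.equation}) yield
$$\PP\bigl(\check\tau\le4\tau,\ D(\check\sigma)>t\bigr)\le CL\,\EE\Bigl[(1+D(\bar\sigma))e^{D(\bar\sigma)}\one\{D(\bar\sigma)>t\}\Bigr]\le CLe^{-ct^2}.$$
Take $t=C\sqrt{x+\log L}$. Outside an event of probability $Ce^{-x}$, the state $\check\sigma$ exists, ${\cal B}_{\check\alpha}$ does not occur, $|\,\|\epsilon\|-\sqrt n|\le C\sqrt x$, and one of the following two cases applies.

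\fbox{Case 1:} $\check\tau\le4\tau$ and $D(\check\sigma)\le t$. By (\ref{close.equation}) and the definition of ${\cal B}_{\check\alpha}$,
$$\bigl|\,\|Z\check h\|-r\bigr|\le C\tau^2\sqrt{(\tau^{-2}+\zeta)(x+\log L)}\le C\tau^2\sqrt x,$$
because $\tau^{-2}\log L\le1$ and $\zeta\log L\le1$.

\fbox{Case 2:} $b_\circ+\check b\le C\tau\delta$. Then $|\,\|Z\check h\|-\|\epsilon\|\,|\le\sqrt n(\check b+U)\le C\tau\sqrt x$. Also $|r-\sqrt n|\le\sqrt n\,b_\circ\le C\tau\sqrt x$.

In both cases (\ref{path.equation}) gives $|\hat R-r|\le C\tau^2\sqrt x$. Replacing $x$ by a constant multiple of $x$, and decreasing $c$, turns $Ce^{-x}$ into $e^{-x}$.

It remains to treat singular $\Sigma_0$. Write $X=Z\Sh$ and replace $\Sigma_0$ by $\Sigma_0+I/m$. The fitted values of a Lasso depend continuously on the design and the response: the minimizers stay bounded, their limit points are minimizers, and fitted values are unique. So $\hat R$ and $h^{\tau,\zeta}$ converge pointwise as $m\to\infty$. Since $\|h^{\tau,\zeta}\|\le2\|\Sh\beta^0\|+\tau\|\xi\|$, the defects converge as well, and are eventually below $2\sqrt x$. The bound passes to the limit. \qed

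\subsection{Proof of Theorem \ref{sharp.theorem}}

The example is a limit of Lasso problems, in which the residual is a projection on a set bounded by a quadric.

\subsubsection{The design}

Write $t:=t_n$ and $M:=\sqrt{t^2-1}$. Let $\varrho:=1+1/t$ for (a) and $\varrho:=1$ for (b). Put $m:=t\varrho-M>0$ and $\eta:=\varrho\sqrt{n/(2\log p)}$. With independent ${\cal N}(0,I_n)$ vectors $z_1,\dots,z_p$, take the columns
$$X_1:=\lambda^2z_1,\qquad X_2:=(1-nm/\lambda)X_1+z_2,\qquad X_j:=X_2+\eta z_j\quad(j\ge3),$$
and $\beta^0:=(\lambda+(1-nm/\lambda)M,\,-M,\,0,\dots,0)$. Write $v:=\sum_{j\ge2}\beta_j$. Then $X(\beta-\beta^0)=\sum_jh_jz_j$, where
$$h_1=\lambda^2\bigl(\beta_1+(1-nm/\lambda)v-\lambda\bigr),\qquad h_2=M+v,\qquad h_j=\eta\beta_j\quad(j\ge3).$$
For $h$ in a bounded set and $\lambda$ large,
$$\lambda\|\beta\|_1=\lambda^2+h_1/\lambda+nmv+2\lambda\sum_{j\ge2}(\beta_j)_- .$$
Fix $n$ and $p$ and let $\lambda\to\infty$. In the limit $h_1$ is not penalized, and $\beta_2,\dots,\beta_p$ are constrained to be non-negative with penalty $nmv$. The limit problems are convex with bounded solution sets. So $\hat R$ and $h^{t,1}$ converge almost surely to their values in these problems. As $h^{t,1}$ is $t$-Lipschitz in $\xi$, it also converges in $L^2$. We then let $p\to\infty$, still with $n$ fixed.

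\subsubsection{The effective noise level}

After the first limit, $h^{t,1}$ minimizes $\|h-t\xi\|^2/2+mv$. Let $h':=(h_j)_{j\ge3}$, $\xi':=(\xi_j)_{j\ge3}$ and $\varrho_p:=\eta\max_{j\ge3}(\xi_j)_+$. As $p\to\infty$, $\eta\to0$ and $\varrho_p\to\varrho$ in every $L^q$, $q<\infty$. For given $v$, the optimal $h'$ satisfies
$$\|h'\|\le\eta v,\qquad\varrho_pv-\eta^2v^2/(2t)\le\ip{\xi'}{h'}\le\varrho_pv .$$
Comparison with $v=0$ shows that the optimal $v$ is at most $2t(|\xi_2|+\varrho_p)$. It therefore converges in every $L^q$ to the minimizer over $v\ge0$ of $(M+v-t\xi_2)^2/2-Mv$, which is $t(\xi_2)_+$. Also $h_1=t\xi_1$. In the limit,
$$\sqrt{\EE\|h^{t,1}\|^2}=M+O(t/\sqrt n),\qquad\df(t,1)=3/2+\varrho\sqrt{n/(2\pi)} .$$
So $\cD(t,1)\le C$ once $p$, and then $\lambda$, are large enough. By Lemma \ref{fixed.lemma}(ii), $\tau_0\le4t$.

\subsubsection{The prediction error}

Let $\bar z$ and $\bar\epsilon$ be the projections of $z_2/\sqrt n$ and $\epsilon/\sqrt n$ on $z_1^\perp$, and $\bar Y:=\bar\epsilon-M\bar z$. After the first limit, duality shows that the residual divided by $\sqrt n$ is the projection of $\bar Y$ on
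$$\Bigl\{y\perp z_1:\ \ip{\bar z}y+\max_{j\ge3}\eta\ip{z_j}y_+/\sqrt n\le m\Bigr\}.$$
As $p\to\infty$, the maximum tends to $\varrho\|y\|$ in probability, and by convexity uniformly on bounded sets. So after both limits it is the projection $y$ of $\bar Y$ on $\{f\le m\}$, where $f(y):=\ip{\bar z}y+\varrho\|y\|$. Moreover
$$\hat R^2=n\|y-\bar\epsilon\|^2+\ip\epsilon{z_1}^2/\|z_1\|^2,$$
and the last term is $O_\PP(1)$. For each $n$ we choose $p$, and then $\lambda$, so large that the actual $\hat R$ is within $1$ of this limit value with probability at least $1-1/n$. It remains to study the limit value as $n\to\infty$. The statements below hold up to events of vanishing probability.

Write $\|\bar z\|=1-\chi/\sqrt n$, so that $\chi$ is asymptotically ${\cal N}(0,1/2)$. Both $\ip{\bar z}{\bar\epsilon}$ and $\|\bar\epsilon\|-1$ are $O_\PP(n^{-1/2})$. Hence
$$\|\bar Y\|=t\|\bar z\|+O_\PP(n^{-1/2}),\qquad f(\bar Y)-m=\bigl(t\chi+O_\PP(1)\bigr)/\sqrt n .$$
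On $\{\chi\le-1\}$ we thus have $y=\bar Y$ and $\hat R\ge\sqrt nM\|\bar z\|\ge\sqrt nM$. This gives the first claim of both (a) and (b).

For (a), work on $\{\chi\ge1\}$, where $f(\bar Y)-m\ge t/(2\sqrt n)$. Then $f(y)=m\ge1$ and $\bar Y-y=u\nabla f(y)$ for some $u>0$. By monotonicity of $\nabla f$,
$$\|\nabla f(y)\|\le\|\nabla f(\bar Y)\|=\Bigl\|\Bigl(1-\frac{\varrho M}{\|\bar Y\|}\Bigr)\bar z+\frac{\varrho\bar\epsilon}{\|\bar Y\|}\Bigr\|\le\frac3t .$$
By convexity, $f(\bar Y)-m\le\ip{\nabla f(\bar Y)}{\bar Y-y}\le9u/t^2$. So $u\ge t^3/(18\sqrt n)$. Since $\ip{\nabla f(y)}y=f(y)\ge1$,
$$M^2\ge\|\bar Y-\bar\epsilon\|^2\ge\|y-\bar\epsilon\|^2+2u\ip{\nabla f(y)}{y-\bar\epsilon}\ge\|y-\bar\epsilon\|^2+u .$$
Therefore $\hat R\le\sqrt nM-t^2/36+O_\PP(1)$, which proves (a).

For (b) we have $m\le1/t$. Choose a constant $K\ge4\sup_n\sqrt n/t_n^2$. On $\{\chi\ge K\}$ we have $m\ge f(y)\ge K\|y\|/\sqrt n$. So $\|y\|\le t/4$ and $\hat R\le\sqrt n\,t/3$, which proves (b). \qed

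\subsection{Proofs of the results in Section \ref{noiseless.section}}

{\bf Proof of Theorem \ref{noiseless.theorem}.}
We apply Theorem \ref{robust.theorem} to the pair $(\tau_*,1)$, for which $r(\tau_*,1)=B$. Let $h:=h^{\tau_*,1}$, $d:=\df(\tau_*,1)$ and $h^*:=\Sh(\beta^*-\beta^0)$. We have $\tau_*\xi-h\in\partial g(h)$ and $-h^*\in\partial g(h^*)$. By monotonicity,
$$\EE\|h-h^*\|^2\le\tau_*\EE\ip\xi{h-h^*}=\tau_*^2d/n .$$
Hence $\cD(\tau_*,1)\le\sqrt d+d/\sqrt n$ and $n\EE\|h\|^2\le2B^2+2\tau_*^2d$.

By Lemma \ref{lasso.lemma}, $d$ is at most the expected number of $j$ with $|(\Sh(\tau_*\xi-h))_j|=\lambda/n$. Let
$$t:=\sqrt{2\log_+(p/(1+B^2))}+\Lambda_{\max}\cG/2 .$$
Each such $j$ satisfies $\sqrt n|(\Sh\xi)_j|>t$ or $\sqrt n|(\Sh h)_j|\ge\tau_*\Lambda_{\max}\cG/2$. Using $\|\Sh h\|\le\Lambda_{\max}\|h\|$ and $\Lambda_{\max}\ge1$, we find
$$d\le pe^{-t^2/2}+\frac{4n\EE\|h\|^2}{\tau_*^2\cG^2}\le(1+B^2)e^{-\cG^2/8}+\frac{8(B^2+d)}{\cG^2}.$$
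For $\cG\ge4$ this gives $d\le32(1+B^2)/\cG^2=o(n)$. Fix $y\ge1$ and take $x:=y+4d$ in Theorem \ref{robust.theorem}. For large $n$, with probability at least $1-e^{-y}$,
$$|\hat R-B|\le C\tau_*^2\bigl(B/\cG+\sqrt y\bigr).$$
As $\tau_*=O(1)$, this is the first claim. The second follows from the value of $B$ under Condition \ref{betamin.condition}. \qed

{\bf Proof of Lemma \ref{example.lemma}.}
Let $J:=\{3,\dots,N+2\}$. We have $Xu=\sum_jh_jz_j$, where $h_i=u_i+\frac12\sum_{j\in J}u_j$ for $i=1,2$, $h_j=u_j/\sqrt2$ for $j\in J$, and $h_j=u_j$ otherwise. Inverting gives $\|u\|^2\le CN\|h\|^2$, so that $\kappa^2(S)\ge c/N$. The trace of the correlated block gives $\Lambda^2_{\max}\le N+2$.

If $|u_1|+|u_2|-\|u_{-S_0}\|_1=1$, then $|h_1|+|h_2|\ge1$, and so $\|h\|^2\ge1/2$. Equality holds at $u^*=(1/2,1/2,0,\dots,0)$. Thus $\kappa^2(S_0)=1$, and Condition \ref{betamin.condition} holds for large $M_n$.

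On bounded sets, for large $M_n$,
$$\frac n\lambda\,g(h)=2M_n+h_1+h_2+2\sqrt2\sum_{j\in J}(h_j)_-+\sum_{j>N+2}|h_j| .$$
Take $\zeta:=1$ and $\tau^2:=1+(2\lambda^2/n+N/2)/n$. As $M_n\to\infty$, $h^{\tau,1}$ converges in $L^2$ to the vector with coordinates
\begin{itemize}
\item $\tau\xi_j-\lambda/n$ for $j=1,2$;
\item $(\tau\xi_j)_+-(\tau\xi_j+2\sqrt2\lambda/n)_-$ for $j\in J$;
\item $\tau\xi_j$, soft-thresholded at $\lambda/n$, for $j>N+2$.
\end{itemize}
So for $M_n$ large, $n\EE\|h^{\tau,1}\|^2=2\lambda^2/n+N/2+O(1)$ and $\df(\tau,1)=N/2+O(1)$. Hence $\cD(\tau,1)=O(1)$, and Theorem \ref{robust.theorem} applies with $r^2=2\lambda^2/n+N/2$. \qed

\section{Tools}\label{tools.section}

The first lemma contains the Gaussian Poincar\'e, concentration and isoperimetric inequalities, see \cite{BLM}.

\begin{lemma}\label{gauss.lemma}
Let $\gamma$ be a standard Gaussian vector and $t>0$. For locally Lipschitz $f$, ${\rm Var}f(\gamma)\le\EE\|\nabla f(\gamma)\|^2$. For $1$-Lipschitz $f$, $\PP(|f(\gamma)-\EE f(\gamma)|>t)\le2e^{-t^2/2}$. If $\PP(\gamma\in A)\ge1/4$, then $\PP({\rm dist}(\gamma,A)>1+t)\le e^{-t^2/2}$.
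\end{lemma}

The next lemma uses the notation of the proof of Lemma \ref{large.lemma}.

\begin{lemma}\label{gordon.lemma}
For a closed set ${\cal H}\subset\R^p$, $K>0$ and $t\in\R$,
\begin{align*}
\PP\bigl(\inf\nolimits_{\cal H}\{K\ell+g\}<t\bigr)&\le2\,\PP\bigl(\inf\nolimits_{\cal H}\{K\bar\ell+g\}\le t\bigr),\\
\PP\bigl(\min\{\ell^2/2+g\}>t\bigr)&\le2\,\PP\bigl(\min\{\bar\ell^2/2+g\}\ge t\bigr).
\end{align*}
\end{lemma}

{\bf Proof of Lemma \ref{gordon.lemma}.}
We use the Gaussian min-max theorem \cite{Gordon,TOH}. Let $G$, $\gamma_1$, $\gamma_2$ have independent standard Gaussian entries and let $\Psi$ be continuous. With $u$ and $v$ ranging over compact sets, put
$$\Phi:=\min_v\max_u\{u^TGv+\Psi(u,v)\},\qquad\phi:=\min_v\max_u\{\|v\|\gamma_1^Tu+\|u\|\gamma_2^Tv+\Psi(u,v)\}.$$
The theorem states that $\PP(\Phi<t)\le2\PP(\phi\le t)$. If the sets are convex and $\Psi$ is concave in $u$ and convex in $v$, then also $\PP(\Phi>t)\le2\PP(\phi\ge t)$.

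Take $G=(\epsilon,-Z)$ and $v=\tilde h/\sqrt n$. For the first claim use $\|u\|\le K$ and $\Psi=g(h)$. For the second use $\Psi=g(h)-\|u\|^2/2$. Restrict the unbounded variables to balls and let the radii tend to infinity. The passage to the limit is justified because $g$ is coercive, so that all optima are attained. \qed

Finally we recall some facts on the Lasso. Let ${\cal E}:=\{j:|X_j^T(Y-X\hat\beta)|=\lambda\}$, and let $z_{\cal E}$ be the signs of these inner products.

\begin{lemma}\label{lasso.lemma}
(i) If $X$ has a density, then almost surely the following holds for all $Y$ and $\lambda>0$. The Lasso is unique, $X_{\cal E}$ has full column rank, and $\hat\beta_{\cal E}=(X_{\cal E}^TX_{\cal E})^{-1}(X_{\cal E}^TY-\lambda z_{\cal E})$. The solution is continuous and piecewise affine in $\lambda$, with finitely many pieces.\\
(ii) In our model with $\Sigma_0$ invertible and $\lambda$ fixed, ${\cal E}$ is almost surely the support of $\hat\beta$.\\
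(iii) For any fixed design and Gaussian noise, the degrees of freedom of the Lasso equal $\EE\,{\rm rank}(X_{\cal E})$.
\end{lemma}

{\bf Proof of Lemma \ref{lasso.lemma}.}
Part (i) is in \cite{Tibs13} and part (iii) in \cite{TT}. Given $X$, for each of the finitely many choices of ${\cal E}$ and $z_{\cal E}$, every coordinate of the expression in (i) is a non-constant affine function of $Y$. It vanishes with probability zero, which gives (ii). \qed

\end{document}
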